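\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}

\begin{document}

\title{Edge-statistics: a four-vertex proof and the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The edge-inducibility $\ind(k,\ell)$ is the largest proportion of $k$-vertex subsets of a large graph that can span exactly $\ell$ edges. Alon, Hefetz, Krivelevich and Tyomkyn proved that $\ind(k,\ell) < 1-\varepsilon$ whenever $0 < \ell < \binom{k}{2}$, where $\varepsilon > 0$ is an absolute constant. Their proof is a long fourth moment calculation, and a later proof by Kwan, Sudakov and Tran relies on hypercontractivity.

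We prove this theorem from scratch in half a page, with $\varepsilon = 1/16$, by exchanging two fixed pairs of vertices. A second, independent argument, also short and elementary, gives $\ind(k,\ell) \leq 3/4$ for all such $k$ and $\ell$. This bound is best possible, and it confirms a suggestion of Alon, Hefetz, Krivelevich and Tyomkyn.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ with at least $k$ vertices, let $X_{G,k}$ be the number of edges spanned by a uniformly random set of $k$ vertices of $G$. Write $I(n,k,\ell)$ for the maximum of $\Pb(X_{G,k} = \ell)$ over all graphs $G$ on $n$ vertices. This quantity does not increase with $n$ (see Lemma~\ref{lem:average}), and its limit $\ind(k,\ell)$ is called the \emph{edge-inducibility} of $k$ and $\ell$. Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT} introduced it as a relative of the graph inducibility of Pippenger and Golumbic~\cite{PG}.

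Empty and complete graphs show that $\ind(k,\ell) = 1$ when $\ell$ is $0$ or $\binom{k}{2}$. The main theorem of~\cite{AHKT} (Theorem~1.3 there) states that one constant $\varepsilon > 0$ satisfies $\ind(k,\ell) < 1-\varepsilon$ in all other cases. Its proof first bounds the degrees of an extremal graph by symmetrization, and then estimates the fourth moment of $X_{G,k}$ in nineteen cases. Kwan, Sudakov and Tran~\cite[Theorem~1.2]{KST} found a shorter proof, which also covers hypergraphs. They bound the fourth moment using harmonic polynomials and a hypercontractive inequality, which in turn rests on the log-Sobolev inequality of Lee and Yau~\cite{LY}.

Our main purpose is to give a proof which needs no moments, no asymptotics and no outside results.

\begin{theorem} \label{thm:main}
If $k$ and $\ell$ are positive integers with $\ell < \binom{k}{2}$, then
$$
\ind(k,\ell) \leq I(2k,k,\ell) < 1 - \frac{1}{16}.
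$$
\end{theorem}

The idea is that a graph which is neither empty nor complete has four vertices $u,u',v,v'$ with the following property. For every set $S$ of other vertices, the four ways of extending $S$ by one of $u,u'$ and one of $v,v'$ do not all give the same number of edges. In a graph on $2k$ vertices, such quadruples cover more than a quarter of all $k$-sets.

This argument has close relatives. Passing to $2k$ vertices and choosing one vertex from each of several pairs are steps in the proofs of other theorems in~\cite[Section~4]{AHKT} and~\cite{KST}, and the latter paper also studies the effect of two such choices on the number of edges. Closest is a Schwartz--Zippel type lemma of Amireddy, Behera, Paraashar, Srinivasan and Sudan~\cite[Lemma~5.1.6]{ABPSS} (see also~\cite{ABSS}), proved by induction for use in coding theory. It says that, for $d \leq k \leq n-d$, a polynomial of degree $d$ which is non-zero at some vector of weight $k$ in $\{0,1\}^n$ is non-zero at no fewer than $\binom{n-2d}{k-d}$ such vectors. With $d=2$ and $n=2k$ this also leads to the constant $1/16$, once one shows separately that some $k$-set does not span $\ell$ edges. Our proof may be viewed as an explicit form of that special case, in which a single extremal choice of a vertex replaces both the induction and the separate step.

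It is natural to ask for the best value of $\varepsilon$. In a balanced complete bipartite graph, every triple meeting both parts spans two edges, so $\ind(3,2) \geq 3/4$; equality holds by Goodman's theorem~\cite{Goodman}. It was suggested in~\cite[Section~6]{AHKT} that $3/4$ is an upper bound for all $0 < \ell < \binom{k}{2}$, and the question was raised again by Jain, Kwan, Mubayi and Tran~\cite{JKMT}. The bound holds for sufficiently large $k$, because $\ind(k,\ell) \leq 1/\mathrm{e} + o_k(1)$ by the combined results of~\cite{FS, KST, MMNT}. Exact values are known for $\ell = 1$~\cite{LMR} and, through flag algebras, for several pairs with $k \leq 7$~\cite{BP}. To our knowledge the general question has remained open. Our second theorem settles it.

\begin{theorem} \label{thm:sharp}
If $k$ and $\ell$ are positive integers with $\ell < \binom{k}{2}$, then in every graph on $n$ vertices at most $\frac{3}{4} \cdot \frac{n^k}{k!}$ sets of $k$ vertices span exactly $\ell$ edges. Consequently,
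$$
\ind(k,\ell) \leq \frac{3}{4}.
$$
\end{theorem}

The proof of Theorem~\ref{thm:sharp} is self-contained as well, but two of its ideas are borrowed. The first, from~\cite[Lemmas~2.1--2.3]{AHKT}, is that all neighbourhoods in an extremal graph are nearly equal when $\ind(k,\ell)$ is large. The second is a rejection sampling argument which Martinsson, Mousset, Noever and Truji\'c~\cite[Proposition~2.1]{MMNT} used for $\ell = o(k)$. We give versions of both without error terms, and link them by a count around a cycle (Claim~\ref{cl:cycle}) which works for every $k$ and $\ell$.

The table below compares the proofs of the bound $\ind(k,\ell) < 1 - \varepsilon$.

\medskip

\begin{center}
\begin{tabular}{| l | l | l |}
\hline
Proof & Tools & Value of $\varepsilon$ \\ \hline
\cite{AHKT} & symmetrization, fourth moment & $1/10$ stated for large $k$ \\ \hline
\cite{KST} & hypercontractivity, fourth moment & $2^{-4/3} 3^{-32}$ \\ \hline
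Theorem~\ref{thm:main} & two exchanges & $1/16$ \\ \hline
Theorem~\ref{thm:sharp} & symmetrization, rejection sampling & any $\varepsilon < 1/4$ (optimal) \\ \hline
\end{tabular}
\end{center}

\medskip

\subsection{Notation}

For vertices $u$ and $v$ of a graph we put $\alpha(u,v) = 1$ if they are adjacent and $\alpha(u,v) = 0$ otherwise. We write $N(v) = \{w : \alpha(v,w) = 1\}$, use $e(S)$ for the number of edges spanned by a set $S$, and use $\triangle$ for symmetric difference. From now on $k$ and $\ell$ are positive integers with $\ell < \binom{k}{2}$; in particular, $k \geq 3$.

Section~\ref{sec:prelim} contains three simple lemmas, of which only the first is needed for Theorem~\ref{thm:main}. That theorem is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. A few comments and questions follow in Section~\ref{sec:remarks}.

\section{Preliminaries} \label{sec:prelim}

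We begin with the usual averaging argument.

\begin{lemma} \label{lem:average}
If $n \geq n' \geq k$, then $I(n,k,\ell) \leq I(n',k,\ell)$.
\end{lemma}

\begin{proof}
Choose a uniformly random $k$-set by first choosing a random $n'$-set and then a random $k$-subset of it. Whatever the first choice, the second spans $\ell$ edges with probability at most $I(n',k,\ell)$.
\end{proof}

The reader interested only in Theorem~\ref{thm:main} may now go to Section~\ref{sec:main}.

For Theorem~\ref{thm:sharp} we sample vertices with replacement, and we allow loops. Thus a graph is given by a finite set $V$ and any symmetric function $\alpha : V \times V \to \{0,1\}$. Let $\mu$ be a probability distribution on $V$. For a sequence $x = (x_1, \ldots, x_m)$ of vertices, not necessarily distinct, put
$$
e(x) = \sum_{i<j} \alpha(x_i,x_j) \qquad \text{and} \qquad \mu(x) = \prod_{i} \mu(x_i).
$$
We write $e(x,v)$ for $e(x_1, \ldots, x_m, v)$. The probability that $k$ independent samples from $\mu$ span $\ell$ edges is
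$$
P(\mu) = \sum_{x \in V^k :\, e(x) = \ell} \mu(x).
$$
This is a polynomial in the weights $\mu(v)$, so for a given graph some distribution maximizes it. The next lemma is the standard optimality condition for Lagrangians (see, e.g.,~\cite{FR}). It takes the place of~\cite[Lemma~2.1]{AHKT}.

\begin{lemma} \label{lem:lagrange}
Suppose that $\mu$ maximizes $P$, and let $y$ be a sequence of $k-1$ independent samples from $\mu$. Then $\Pb(e(y,v) = \ell) = P(\mu)$ for every vertex $v$ with $\mu(v) > 0$.
\end{lemma}

\begin{proof}
Put $q(v) = \Pb(e(y,v) = \ell)$. Since $e(x)$ does not depend on the order of the terms of $x$, we have $\partial P/\partial \mu(v) = k q(v)$. If $q(u) > q(v)$ and $\mu(v) > 0$, then moving a little weight from $v$ to $u$ increases $P$. Hence $q$ is constant on the support of $\mu$, and its value there is $\sum_v \mu(v) q(v) = P(\mu)$.
\end{proof}

The last lemma says that a sum of independent terms from $\{-1,0,1\}$ can vanish most of the time only if its terms are rarely non-zero.

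\begin{lemma} \label{lem:walk}
Let $\xi_1, \ldots, \xi_{k-1}$ be independent and identically distributed, with values in $\{-1,0,1\}$. If $\Pb(\xi_1 + \cdots + \xi_{k-1} = 0) > 1/2$, then $\Pb(\xi_1 \neq 0) < 1/k$.
\end{lemma}

\begin{proof}
Let $\delta = \Pb(\xi_1 \neq 0)$, and let $\pi_j$ be the probability that exactly $j$ terms are non-zero. Conditioned on this event, where $j \geq 1$, the non-zero terms are independent and each equals $1$ with the same probability $r$. Their sum cannot vanish if $j$ is odd, and if $j$ is even it vanishes with probability
$$
\binom{j}{j/2} \big(r(1-r)\big)^{j/2} \leq \binom{j}{j/2} 2^{-j} \leq \frac{1}{2}.
$$
The hypothesis therefore gives $1/2 < \pi_0 + (1 - \pi_0 - \pi_1)/2$, that is,
$$
(k-1) \delta (1-\delta)^{k-2} = \pi_1 < \pi_0 = (1-\delta)^{k-1}.
$$
This forces $\delta < 1$ and then $(k-1)\delta < 1 - \delta$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}

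By Lemma~\ref{lem:average} it is enough to show that $\Pb(X_{G,k} \neq \ell) > 1/16$ for every (simple) graph $G$ on $2k$ vertices. This is clear if $G$ is empty or complete. Otherwise some vertex $u$ has both a neighbour $v$ and a non-neighbour $v' \neq u$, since no graph has both an isolated vertex and a vertex adjacent to all others.

For $w \notin \{v,v'\}$ put $c(w) = \alpha(w,v) - \alpha(w,v')$, so that $c(u) = 1$. Among the vertices outside $\{u,v,v'\}$, let $u'$ be one at which $c$ is smallest.

\begin{claim} \label{cl:four}
Let $S$ be any set of $k-2$ vertices outside $\{u,u',v,v'\}$. Then at least one of
$$
S \cup \{u,v\}, \qquad S \cup \{u,v'\}, \qquad S \cup \{u',v\}, \qquad S \cup \{u',v'\}
$$
does not span exactly $\ell$ edges.
\end{claim}

\begin{proof}
If all four sets span $\ell$ edges, then for both $w = u$ and $w = u'$ we have
$$
0 = e(S \cup \{w,v\}) - e(S \cup \{w,v'\}) = c(w) + \sum_{s \in S} c(s).
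$$
Hence $c(u') = c(u) = 1$ and $\sum_{s \in S} c(s) = -1$. This is impossible, as $c(s) \geq c(u')$ for all $s \in S$.
\end{proof}

Different sets $S$ give disjoint quadruples, so at least $\binom{2k-4}{k-2}$ of the $k$-sets do not span $\ell$ edges. Applying $\binom{2j}{j} = \left(4 - \frac{2}{j}\right) \binom{2j-2}{j-1}$ with $j = k$ and $j = k-1$, we obtain
$$
\Pb(X_{G,k} \neq \ell) \geq \binom{2k-4}{k-2} \Big/ \binom{2k}{k} > \frac{1}{16}.
$$
This proves Theorem~\ref{thm:main}. \qed

\section{The optimal constant: Proof of Theorem~\ref{thm:sharp}} \label{sec:sharp}

We return to graphs with loops and to the quantity $P(\mu)$ of Section~\ref{sec:prelim}. The following proposition says that $P(\mu)$ can be close to $1$ only if some $k-1$ vertices with too few edges are completed to exactly $\ell$ edges by almost every choice of a last vertex. Its proof is the argument of~\cite[Proposition~2.1]{MMNT}, with one more term which accounts for the last vertex.

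\begin{prop} \label{prop:reject}
Let $\mu$ be a distribution which is positive on every vertex, and let $Y = \{y \in V^{k-1} : e(y) < \ell\}$. Suppose that $\mu(\{v : e(y,v) = \ell\}) \leq \beta$ for every $y \in Y$. Then
$$
P(\mu) \leq \exp(\beta - 1).
$$
\end{prop}

\begin{proof}
For $y \in Y$ and $1 \leq i \leq k-1$ define
$$
R_i(y) = \{v : e(y_1, \ldots, y_{i-1}, v) \geq \ell\}, \qquad p_i(y) = \mu(R_i(y)), \qquad s(y) = \sum_{j=1}^{k-1} p_j(y).
$$
Since $y_i \notin R_i(y)$, we have $p_i(y) < 1$. Choose $k-1$ vertices one at a time, each according to $\mu$ conditioned on the number of edges staying below $\ell$, and give up if no vertex is available. This process produces a given $y \in Y$ with probability $\mu(y)/\prod_i (1 - p_i(y))$. As $1 - p \leq \exp(-p)$, it follows that
\begin{equation} \label{eq:total}
\sum_{y \in Y} \mu(y) \exp(s(y)) \leq 1.
\end{equation}

Now let $x \in V^k$ satisfy $e(x) = \ell$, and let $i$ be the least index with $e(x_1, \ldots, x_i) = \ell$. Since $\ell > 0$, the vertex $x_i$ is adjacent to an earlier term, so deleting the $i$th term of $x$ leaves a sequence $y \in Y$. If $i < k$, then $x_i \in R_i(y)$, and if $i = k$, then $e(y,x_i) = \ell$. The triple $(y,i,x_i)$ determines $x$, and $\mu(x) = \mu(y) \mu(x_i)$. Summing over these triples, and then using $z \leq \exp(z-1)$ and~\eqref{eq:total}, we get
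\[
P(\mu) \leq \sum_{y \in Y} \mu(y) \big(s(y) + \beta\big) \leq \sum_{y \in Y} \mu(y) \exp\big(s(y) + \beta - 1\big) \leq \exp(\beta - 1). \qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:sharp}. If $\mu$ is uniform on the vertices of an $n$-vertex graph, then each $k$-set spanning $\ell$ edges contributes $k!/n^k$ to $P(\mu)$. It therefore suffices to show that $P(\mu) \leq 3/4$ for every graph and every $\mu$. Suppose that this fails for some graph. Choose $\mu$ to maximize $P$ on that graph, so that $P(\mu) > 3/4$, and delete all vertices of weight zero.

\begin{claim} \label{cl:close}
Any two vertices $u$ and $v$ satisfy $\mu(N(u) \triangle N(v)) < 1/k$.
\end{claim}

\begin{proof}
Let $y$ be a sequence of $k-1$ independent samples from $\mu$. By Lemma~\ref{lem:lagrange}, each of the events $e(y,u) = \ell$ and $e(y,v) = \ell$ has probability greater than $3/4$. Hence, with probability greater than $1/2$, both occur and
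$$
\sum_{i=1}^{k-1} \big(\alpha(y_i,u) - \alpha(y_i,v)\big) = e(y,u) - e(y,v) = 0.
$$
The $i$th summand is non-zero precisely when $y_i \in N(u) \triangle N(v)$, so Lemma~\ref{lem:walk} gives the claim.
\end{proof}

We may assume that
\begin{equation} \label{eq:degree}
\mu(N(v)) \leq 2/3 \quad \text{for every } v \in V.
\end{equation}
Indeed, if one neighbourhood has weight greater than $2/3$, then by Claim~\ref{cl:close} all of them have weight greater than $2/3 - 1/k \geq 1/3$. In that case we replace $\alpha$ by $1 - \alpha$ (on loops as well) and $\ell$ by $\binom{k}{2} - \ell$. This achieves~\eqref{eq:degree}, keeps $\ell$ positive, and changes neither $P(\mu)$ nor the sets $N(u) \triangle N(v)$.

\begin{claim} \label{cl:cycle}
Let $y \in V^{k-1}$, let $t$ be a positive integer, and let $T = \{v : \sum_{i} \alpha(y_i,v) = t\}$. Then $\mu(T) \leq 2/3$.
\end{claim}

\begin{proof}
If $t \geq k-1$, then $T \subseteq N(y_1)$ and~\eqref{eq:degree} applies. Suppose that $t < k-1$, and put $y_k = y_1$. For every $v \in T$ the cyclic sequence $\alpha(y_1,v), \ldots, \alpha(y_{k-1},v)$ contains both a $0$ and a $1$, so it changes value at least twice. In other words, $v$ lies in $N(y_i) \triangle N(y_{i+1})$ for at least two indices $1 \leq i \leq k-1$. By Claim~\ref{cl:close},
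\[
2 \mu(T) \leq \sum_{i=1}^{k-1} \mu\big(N(y_i) \triangle N(y_{i+1})\big) < 1. \qedhere
\]
\end{proof}

Taking $t = \ell - e(y)$ in Claim~\ref{cl:cycle}, we see that Proposition~\ref{prop:reject} applies with $\beta = 2/3$. Since $\exp(1/3) > 1 + 1/3$, it yields
$$
P(\mu) \leq \exp(-1/3) < 3/4.
$$
This contradiction proves Theorem~\ref{thm:sharp}. \qed

\section{Concluding remarks} \label{sec:remarks}

\subsection*{Graphs on $2k$ vertices}
Of the $20$ triples of vertices in $K_{3,3}$, exactly $18$ span two edges, so $I(6,3,2) \geq 9/10$. Thus the bound $15/16$ on $I(2k,k,\ell)$ cannot be replaced by a constant below $9/10$, and any proof of Theorem~\ref{thm:sharp} has to use larger graphs.

\subsection*{The second largest value}
Bodn\'ar and Pikhurko~\cite{BP} proved that $\ind(5,4) = 5/8$, which is attained in the limit by two disjoint cliques of equal size. Is it true that $\ind(k,\ell) \leq 5/8$ whenever $k \geq 4$ and $0 < \ell < \binom{k}{2}$?

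\subsection*{Hypergraphs}
We have treated only graphs, as in~\cite{AHKT}. The theorem of Kwan, Sudakov and Tran~\cite{KST} gives a constant $\varepsilon(r) > 0$ for $r$-uniform hypergraphs, for every $r$. It would be interesting to find the optimal constant when $r \geq 3$.

\end{document}
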